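\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\OSU}{OSU}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathbb{C}\ell}
\newcommand{\Cd}{\mathcal{C}}
\newcommand{\Ci}{\mathcal{C}^{-1}}
\newcommand{\HH}{\hat{\mathcal{H}}}
\newcommand{\hox}{\mathbin{\hat\otimes}}
\newcommand{\ol}{\overline}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}

\title{A short proof of the Cayley isomorphism in graded $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

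\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bourne, Kellendonk and Rennie that the
Cayley transform identifies the van Daele $K$-theory of a graded Real
$C^*$-algebra with a Kasparov group. We write the transform in terms of bounded
Kasparov modules, and move compact operators along isometries that need not have
adjoints. One composite of the two maps is then the identity on representatives,
and the other is handled by one explicit homotopy. The proof uses only the
definitions of the two groups and elementary Hilbert module theory. It needs no
countable approximate identity.
\end{abstract}

\parindent=0in
\parskip=0.05in

\section{Introduction}

This note gives a short proof that the Cayley transform is an isomorphism between
van Daele's group $DK(A)$ \cite{vD1,vD2} and Kasparov's group $KKR(\Cl_{1,0},A)$
\cite{Kasp}. The result is the main theorem of Bourne, Kellendonk and Rennie
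\cite[Theorem 4.15]{BKR}. It concerns the formulas
\begin{equation}\label{eq:cayley}
 \Cd_e(T)=e(T+e)(T-e)^{-1},\qquad \Ci_e(U)=e(U+e)(U-e)^{-1},
\end{equation}
which pass between unbounded Kasparov modules $(e,X,T)$ and pairs $(U,e)$ of odd
self-adjoint unitaries. The full statement is Theorem \ref{thm:main} below.

That the groups are isomorphic was shown by Roe \cite{Roe04}, and in a twisted
equivariant setting by Kubota \cite{Kubota}. Roe's argument, reviewed in
\cite[Section 2]{JM}, uses the long exact sequence for $DK$, the vanishing of
$DK$ on stable multiplier algebras, and Kasparov's theorem that homotopic modules
become operator homotopic after adding degenerate ones. The proof in \cite{BKR}
also uses this last theorem. It further needs unbounded lifts of Kasparov modules
\cite{BJ} and of homotopies \cite{DM}, the stabilisation theorem, excision and
Morita invariance for $DK$, and the compatibility of the Cayley transform with
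Morita equivalences and ideals. A recent systematic account of these isomorphisms
is \cite[Appendix D]{BCDR}.

{\em None of these results is needed here. The theorem follows from the
definitions by polar decomposition and a few explicit homotopies.}

Two observations account for the saving. The first is that the Cayley transform
extends to bounded Kasparov modules $(e,X,F)$, by the formula
\[
 U_F=e+2c(F-ec),\qquad c=(1-F^2)^{1/2}.
\]
It can therefore be applied directly to any homotopy, and nothing has to be lifted.

The second concerns the main difficulty. The operator $\Ci_e(U)$ lives only on
the submodule $Y=\ol{(U-e)X}$, which need be neither full nor complemented. In
\cite{BKR} one returns to $DK(A)$ by stabilising $Y$ over the ideal it generates,
and the outcome must then be compared with $U$. We return along any isometry of
$Y$ into the standard module which respects $e$, {\em adjointable or not}. All
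such isometries are homotopic. When $U$ acts on the standard module, the inclusion
of $Y$ is one of them, and it gives back $U$ itself.

The ingredients have a history. The maps, and the identity
$\Cd_e(T)-e=2(T-e)^{-1}$, are from \cite{BKR}. The closest earlier argument is
Trout's comparison of $KK(\C,A)$ with homotopy classes of graded homomorphisms
from $C_0(\mathbb{R})$ \cite[Theorems 3.2 and 4.7]{Trout}. Trout also recovers an
unbounded operator on a closed submodule and treats homotopies by working over
$C([0,1],A)$, but his inverse map uses stabilisation and the Baaj--Julg
construction. Our isometries are built by the polar decomposition device of Mingo
and Phillips \cite{MP}, and deformed by the shrinking of intervals familiar from
Dixmier and Douady \cite{DD}. Lemmas \ref{lem:DK} and \ref{lem:compact} are
standard, and we prove them to keep the note self-contained.

Section \ref{sec:prelim} recalls the two groups and constructs the isometries.
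Section \ref{subsec:transform} treats the Cayley transform of a single cycle, and
Section \ref{subsec:iso} proves the theorem.

\section{Preliminaries}\label{sec:prelim}

{\bf Conventions}: Throughout, $A$ is a $\Z_2$-graded $C^*$-algebra with a real
structure, not necessarily $\sigma$-unital. A module is a graded Real Hilbert
$C^*$-module, $\End^0_A(X)$ is its algebra of compact operators, and
$\Theta_{x,y}z=x(y|z)$. We write OSU for odd self-adjoint unitary. All unitaries,
isometries, cycles and homotopies are understood to be Real. Our formulas have
real coefficients, so they preserve this condition. Omitting the real structures
gives the proof for complex algebras, and real algebras are covered by
complexification.

An {\em isometry} is an $A$-linear map preserving inner products. It need not be
adjointable. Every adjointable map $S:X\to X'$ satisfies
\begin{equation}\label{eq:range}
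 \ol{S^*X'}=\ol{S^*SX}=\ol{|S|X},
\end{equation}
see \cite[Proposition 3.7]{Lance}. So if $S^*$ has dense range, then
$|S|x\mapsto Sx$ extends to an isometry of $X$ onto $\ol{SX}$, the {\em phase} of $S$.

\subsection{Van Daele $K$-theory}

We take $\Cl_{1,1}=M_2(\C)$, with the off-diagonal matrices odd and with entrywise
conjugation. Let $A^+$ be $A$ with a new unit adjoined, put
$B=A^+\hox\Cl_{1,1}$, and let $q:B\to\Cl_{1,1}$ take the scalar part. Then
$B\cong M_2(A^+)$ acts on $P=A\oplus A^\circ$, where $A^\circ$ is the module $A$
with its grading reversed. The standard module is $\HH_A=\ell^2\otimes P$. The flip
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ gives OSUs
$Z_n=\sigma_1^{\oplus n}$ in $M_n(B)$ and $Z=1\otimes\sigma_1$ on $\HH_A$.

\begin{defn}
For a unital graded algebra $D$ containing an OSU, let $G(D)$ be the Grothendieck
group of $\bigsqcup_n\pi_0(\OSU(M_n(D)))$ under direct sum. Then $DK(A)$ is the
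kernel of $q_*:G(B)\to G(\Cl_{1,1})$.
\end{defn}

\begin{rmk}
This covers the three cases of \cite[Definition 2.2]{BKR}. If $A$ is unital, then
$B=(A\hox\Cl_{1,1})\oplus\Cl_{1,1}$, and dropping the second summand identifies
$DK(A)$ with the differences of OSUs of equal size in $G(A\hox\Cl_{1,1})$. If $A$
contains an OSU $z$, then $1\oplus z:A^2\to P$ is an even unitary, so
$A\hox\Cl_{1,1}\cong M_2(A)$ and one may use $G(A)$ instead.
\hfill$\diamond$
\end{rmk}

We shall use van Daele's base-pointed description of this group, in terms of the
space
\[
 \Omega(A)=\{U\text{ an OSU on }\HH_A:\ U-Z\in\End_A^0(\HH_A)\}
\]
with the norm topology. Let $\Omega_n$ be the set of OSUs $x\in M_n(B)$ with
$q(x)=Z_n$. Adding copies of $\sigma_1$ gives inclusions
$\Omega_n\subset\Omega_{n+1}\subset\Omega(A)$.

\begin{lemma}[cf.\ \cite{vD1}]\label{lem:DK}
\begin{enumerate}
\item For each OSU $y\in M_n(B)$ there are an OSU $y'\in M_n(B)$ and an even
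unitary $g\in M_{2n}(B)$ with $g(y\oplus y')g^*=Z_{2n}$. For every OSU
$x\in M_n(B)$ we then have $[x]-[y]=[g(x\oplus y')g^*]-[Z_{2n}]$.
\item The maps $\Omega_n\ni U\mapsto[U]-[Z_n]$ induce a bijection
$\pi_0(\Omega(A))\to DK(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the even basis vectors listed first, a scalar OSU has the form
$\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$, and
$\mathrm{diag}(u,1)$ conjugates it to $Z_n$. For an OSU $x\in M_n(B)$, let $N(x)$
be its conjugate by the unitary so obtained from $q(x)$. We get a homeomorphism
\begin{equation}\label{eq:product}
 (N,q):\OSU(M_n(B))\to\Omega_n\times\OSU(M_n(\Cl_{1,1})).
\end{equation}

(1) Put $y'=-Z_nyZ_n$. Then $\hat y=y\oplus y'$ anti-commutes with the scalar OSU
$s=\left(\begin{smallmatrix}0&Z_n\\Z_n&0\end{smallmatrix}\right)$. So the even
unitary $(1+s\hat y)/\sqrt2$ conjugates $\hat y$ to $s$, which is conjugate to
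$Z_{2n}$. This gives $g$. Rotating $g\oplus1$ to $1\oplus g$ gives a homotopy
$gag^*\oplus b\sim a\oplus gbg^*$ for all OSUs $a,b\in M_{2n}(B)$. Hence
$[a]-[b]=[gag^*]-[gbg^*]$, and we take $a=x\oplus y'$, $b=\hat y$.

(2) An equality $[a]=[b]$ in $G(B)$ means that $a\oplus y\sim b\oplus y$ for some
$y$. By (1) we may take $y=Z_m$, and the same holds in $G(\Cl_{1,1})$. By
\eqref{eq:product}, the map $\varinjlim\pi_0(\Omega_n)\to DK(A)$ is therefore
injective. By (1) again, each element of $DK(A)$ has the form $[x]-[Z_n]$. After
adding some $Z_m$ we have $q(x)\sim Z_n$, and so $x\sim N(x)\in\Omega_n$. Thus the
map is also surjective.

It remains to see that $\varinjlim\pi_0(\Omega_n)=\pi_0(\Omega(A))$. Let $p_n$ be
the projection of $\HH_A$ onto $P^n$, and let $K\subset\Omega(A)$ be compact. For
large $n$, the operator $U'=Z+p_n(U-Z)p_n$ satisfies $\|U-U'\|<1$ for all
$U\in K$. The phases of the invertible operators $(1-t)U+tU'$ deform $K$ into
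$\Omega_n$ within $\Omega(A)$, fixing $K\cap\Omega_n$. Now take $K$ to be a point
or the image of a path.
\end{proof}

\subsection{$C^*$-modules and isometries}

Compact operators can be moved along any isometry.

\begin{lemma}\label{lem:compact}
An isometry $w:Y\to X$ induces a $*$-homomorphism
$w_*:\End^0_A(Y)\to\End^0_A(X)$ such that
\[
 w_*(\Theta_{y,y'})=\Theta_{wy,wy'},\qquad w_*(k)w=wk,\qquad w_*(k)X\subset wY.
\]
If $w$ is the inclusion of a closed submodule and $k=k^*\in\End^0_A(X)$ maps $X$
into $Y$, then $k|_Y$ is compact and $w_*(k|_Y)=k$.
\end{lemma}

\begin{proof}
We may assume that $w$ is an inclusion. The closed span in $\End^0_A(X)$ of the
$\Theta_{y,y'}$ with $y,y'\in Y$ is a $C^*$-algebra $D$ whose elements map $X$
into $Y$. Restriction $D\to\End^0_A(Y)$ is a $*$-homomorphism with dense range. It
is injective, as $d|_Y=0$ implies $dd^*=0$. Let $w_*$ be its inverse. For the last
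claim, $h=k^{1/3}$ is compact and maps $X$ into $Y$. So
$h\Theta_{x,x'}h=\Theta_{hx,hx'}\in D$ for all $x,x'\in X$, and hence $k=h^3\in D$.
\end{proof}

\begin{defn}
Let $e$ be an OSU on $X$. An {\em embedding} of $(X,e)$ is an even isometry
$w:X\to\HH_A$ with $we=Zw$.
\end{defn}

\begin{lemma}\label{lem:embed}
If $X$ is countably generated, then $(X,e)$ has an embedding. Any two embeddings
are joined by a path of embeddings $w_t$ with $t\mapsto w_tx$ continuous for every
$x\in X$.
\end{lemma}

\begin{proof}
Choose even Real vectors $x_n$ with $\sum\|x_n\|<\infty$ such that the $x_n$ and
$ex_n$ generate $X$. The map
\[
 S:X\to\HH_A,\qquad Sx=\big((x_n|x),\,(ex_n|x)\big)_n
\]
is even and adjointable, $Se=ZS$, and $S^*$ has dense range. Since $|S|$ commutes
with $e$, the phase of $S$ is an embedding.

Identify $\ell^2$ with $L^2[0,1]$. Rescaling functions onto a subinterval $[a,b]$
gives an even isometry of $\HH_A$ which commutes with $Z$ and depends strongly
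continuously on $a<b$. By shrinking $[0,1]$ to its two halves, we deform two given
embeddings to embeddings $v,v'$ with orthogonal ranges. These are joined by
$\cos(t)v+\sin(t)v'$.
\end{proof}

\subsection{Cycles for $KK$-theory}\label{subsec:KK}

A {\em cycle} $(e,X,F)$ consists of a countably generated module $X$, an OSU $e$,
and an odd self-adjoint contraction $F$ such that $eF=-Fe$ and $1-F^2$ is compact.
Here $e$ represents the generator of $\Cl_{1,0}$. A {\em homotopy} is a cycle over
$A[0,1]=C([0,1],A)$. Its fibre at $t$ is the Hausdorff completion for the inner
product $(x|y)(t)$. For a closed submodule of $C([0,1],X)$, the fibre is the
closure of its set of values at $t$. We also recall that
$\End^0_{A[0,1]}(C([0,1],X))=C([0,1],\End^0_A(X))$.

The group $KKR(\Cl_{1,0},A)$ is the set of homotopy classes of cycles under direct
sum. This is Kasparov's definition after the routine normalisation
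\cite[Section 17.4]{Blackadar}. Given any Kasparov module, one compresses to
$e^2X$, and replaces $F$ successively by $\frac12(F+F^*)$, by $\frac12(F-eFe)$ and
by $\chi(F)$, where $\chi(t)=\max(-1,\min(1,t))$. These steps preserve the class,
commute with taking fibres, and leave cycles unchanged.

An {\em unbounded cycle} $(e,X,T)$ has in place of $F$ an odd self-adjoint regular
operator $T$ with $eT=-Te$ and $(1+T^2)^{-1}$ compact. Its class is that of the
bounded transform $F=T(1+T^2)^{-1/2}$. By \cite[Theorem 10.4]{Lance}, the bounded
transform is a bijection from self-adjoint regular operators onto the self-adjoint
contractions $F$ for which $c=(1-F^2)^{1/2}$ has dense range. The inverse is
$T=Fc^{-1}$ with domain $cX$, and $c=(1+T^2)^{-1/2}$. Thus unbounded cycles
correspond exactly to cycles for which $c$ has dense range.

\section{The Cayley isomorphism}

\subsection{The Cayley transform as a polar decomposition}\label{subsec:transform}

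\begin{defn}
A {\em pair} $(U,e)$ on a module $X$ consists of two OSUs with compact difference.
Its {\em support} is $Y=\ol{(U-e)X}$. Two pairs are {\em similar} if an even unitary
between their supports intertwines their restrictions.
\end{defn}

If $e$ is an OSU and $k$ is odd and self-adjoint, then $U=e+2k$ is an OSU if and
only if
\begin{equation}\label{eq:osu}
 ek+ke=-2k^2.
\end{equation}
This relation shows that $e$ commutes with $k^2$, and that $e$ and $U$ preserve
the support. The support of a pair is countably generated: if $k$ is a limit of
finite sums of the operators $\Theta_{x_i,x_i'}$, then the $kx_i$ generate
$\ol{k^2X}=Y$. Conjugating a pair by an even unitary gives a similar pair, and so
does adding a summand on which the two OSUs agree.

\begin{lemma}\label{lem:cayley}
For a cycle $(e,X,F)$ put $c=(1-F^2)^{1/2}$ and $U_F=e+2c(F-ec)$.
\begin{enumerate}
\item $(U_F,e)$ is a pair with support $\ol{cX}$.
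\item If $F$ is the bounded transform of $T$, then $U_F=\Cd_e(T)$ and
$T=\Ci_e(U_F)$.
\item For a pair $(U,e)$ with support $Y$, there is a unique cycle $(e,Y,F)$ with
$U_F=U|_Y$. It is the bounded transform of an unbounded cycle, namely
$(e,Y,\Ci_e(U))$, where $\Ci_e(U)$ has domain $(U-e)Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The even compact operator $c$ commutes with $e$ and $F$. So $R=F-ec$ is an OSU
commuting with $c$, and $eR+Re=-2c$. Hence $k=cR$ satisfies \eqref{eq:osu} and
$|k|=c$.

(2) We have $T-e=Rc^{-1}=k^{-1}=2(U_F-e)^{-1}$. Both formulas in \eqref{eq:cayley}
read $x\mapsto e+2(x-e)^{-1}$, so they exchange $T$ and $U_F$.

(3) We work on $Y$, where $k=\frac12(U-e)$ is compact by Lemma \ref{lem:compact}
and has dense range by \eqref{eq:range}. So $c=|k|$ has dense range, and the phase
$R$ of $k$ is an OSU commuting with $c$. As $e$ commutes with $c$, cancelling $c$
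in \eqref{eq:osu} gives $eR+Re=-2c$. Therefore the odd self-adjoint operator
$F=R+ec$ satisfies
\[
 eF+Fe=0,\qquad F^2=1+c(eR+Re)+c^2=1-c^2,\qquad U_F=e+2cR=U.
\]
By the proof of (1), any cycle with $U_F=U$ satisfies $F|k|=k+ek^2$, and this
determines $F$. Since $c$ has dense range, the last claim follows from Section
\ref{subsec:KK} and (2).
\end{proof}

\subsection{The two maps and the isomorphism}\label{subsec:iso}

We begin with the map into $KK$-theory. For a pair $(U,e)$ with support $Y$, write
\[
 \kappa(U,e)=\big[(e,\,Y,\,\Ci_e(U))\big]\in KKR(\Cl_{1,0},A).
\]

\begin{lemma}\label{lem:kappa}
The class $\kappa$ is additive under direct sums, agrees on similar pairs, and is
constant along norm continuous paths of pairs.
\end{lemma}

\begin{proof}
The first two claims hold by construction. A path $(U_t,e_t)$ of pairs on $X$ is a
pair on $C([0,1],X)$, whose support has fibres $\ol{(U_t-e_t)X}$. Lemma
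\ref{lem:cayley}(3) gives a cycle over $A[0,1]$ on this support. The formula for
$U_F$ commutes with taking fibres, so by uniqueness the fibres of this cycle are
the cycles of the pairs $(U_t,e_t)$.
\end{proof}

For the opposite direction, let $(U,e)$ be a pair on a countably generated module
$X$. Choose an embedding $w$ of $(X,e)$ and put
\[
 U^w=Z+w_*(U-e).
\]

\begin{lemma}\label{lem:alpha}
The operator $U^w$ lies in $\Omega(A)$, its path component does not depend on $w$,
and $(U^w,Z)$ is similar to $(U,e)$. There is a well-defined map
\[
 \alpha:KKR(\Cl_{1,0},A)\to\pi_0(\Omega(A)),\qquad \alpha[(e,X,F)]=[U_F^w].
\]
\end{lemma}

\begin{proof}
Let $k=\frac12(U-e)$ and $l=w_*(k)$. Checking on rank one operators, we see that
$w_*$ respects gradings and real structures, and that $Zl=w_*(ek)$ and
$lZ=w_*(ke)$. So \eqref{eq:osu} passes from $(e,k)$ to $(Z,l)$, and
$U^w\in\Omega(A)$. By \eqref{eq:range} and Lemma \ref{lem:compact},
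\[
 \ol{l\HH_A}=\ol{l^2\HH_A}\subset\ol{lwX}\subset\ol{l\HH_A}.
\]
Since $lw=wk$, the isometry $w$ maps one support onto the other and intertwines
the pairs. Along a path $w_t$ from Lemma \ref{lem:embed}, the map
$t\mapsto(w_t)_*(h)$ is norm continuous for $h$ of finite rank, and hence for all
compact $h$. So $[U^w]$ is independent of $w$.

Finally, take a homotopy of cycles, and embed its module in
$\HH_{A[0,1]}=C([0,1],\HH_A)$. Our construction gives an element of
$\Omega(A[0,1])$, that is, a path in $\Omega(A)$. The embedding induces embeddings
$w_t$ of the fibres $(e_t,X_t,F_t)$. The value of the path at $t$ is
$U_{F_t}^{w_t}$, because $w_*$ commutes with taking fibres on rank one operators.
So $\alpha$ is well-defined.
\end{proof}

\begin{prop}\label{prop:bijection}
The map $\pi_0(\Omega(A))\to KKR(\Cl_{1,0},A)$, $[U]\mapsto\kappa(U,Z)$, is a
bijection with inverse $\alpha$.
\end{prop}

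\begin{proof}
Let $U\in\Omega(A)$, and let $Y$ be the support of $(U,Z)$. Then $\kappa(U,Z)$ is
the class of a cycle $(Z,Y,F)$ with $U_F=U|_Y$. The inclusion $w:Y\to\HH_A$ is an
embedding, and Lemma \ref{lem:compact} gives
\[
 U_F^w=Z+w_*\big((U-Z)|_Y\big)=U.
\]

Conversely, let $(e,X,F)$ be a cycle, and put $c=(1-F^2)^{1/2}$ and $Y=\ol{cX}$.
The operators $e$ and $F$ act pointwise on the $A[0,1]$-module
\[
 E=\{f\in C([0,1],X):\ f(1)\in Y\}.
\]
If the $x_n$ generate $X$, then the functions $(1-t)x_n$ and $cx_n$ generate $E$.
The compact operator $1-F^2=c^2$ maps $C([0,1],X)$ into $E$, so it is compact on
$E$ by Lemma \ref{lem:compact}. Thus $(e,E,F)$ is a homotopy from $(e,X,F)$ to
$(e,Y,F|_Y)$. By uniqueness, the latter is the cycle that Lemma
\ref{lem:cayley}(3) assigns to $(U_F,e)$. Hence, for any embedding $w$,
\[
 \kappa(U_F^w,Z)=\kappa(U_F,e)=[(e,Y,F|_Y)]=[(e,X,F)].\qedhere
\]
\end{proof}

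It remains to put this in the form stated in \cite{BKR}. Let $(U,e)$ be a pair on
a countably generated module $X$, and let $\iota$ be the inclusion of the ideal
$J_X=\ol{\mathrm{span}}\,(X|X)$ in $A$. The class $\zeta_X([U]-[e])\in DK(J_X)$ is
defined as follows. Regard $X$ as a $J_X$-module, and use similarities and norm
continuous paths of pairs to turn $(U,e)$ into a pair of matrices
$V,W\in M_n(J_X^+\hox\Cl_{1,1})$ with $q(V)=q(W)$. Then take $[V]-[W]$. Such a
reduction exists by Lemmas \ref{lem:alpha} and \ref{lem:DK}, applied to $J_X$.

The excision and stabilisation formulas of
\cite[Proposition 2.4, Lemma 2.6, Corollary 2.7]{BKR} make one particular choice of
reduction: they add or remove summands on which the two OSUs agree, conjugate by
even unitaries, and deform the difference to a finite matrix. We allow every
choice, and the proof below shows that the resulting class in $DK(A)$ is always
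the same.

\begin{thm}[{\cite[Theorem 4.15]{BKR} for $\sigma$-unital $A$}]\label{thm:main}
Let $A$ be a graded Real $C^*$-algebra. Every class in $DK(A)$ has the form
$[V]-[W]$ for OSUs $V,W\in M_n(A^+\hox\Cl_{1,1})$ with
$V-W\in M_n(A\hox\Cl_{1,1})$, and every class in $KKR(\Cl_{1,0},A)$ is represented
by an unbounded cycle $(e,X,T)$. The formulas
\begin{align*}
 \fC([V]-[W])&=\big[(W,\ \ol{(V-W)P^n},\ \Ci_W(V))\big],\\
 \fA\big([(e,X,T)]\big)&=\iota_*\circ\zeta_X\big([\Cd_e(T)]-[e]\big)
\end{align*}
define mutually inverse group isomorphisms $\fC:DK(A)\to KKR(\Cl_{1,0},A)$ and
$\fA:KKR(\Cl_{1,0},A)\to DK(A)$.
\end{thm}

\begin{proof}
Lemma \ref{lem:DK}(2) and Proposition \ref{prop:bijection} give the stated
representatives, and a bijection $\fC$ with $\fC([U]-[Z_n])=\kappa(U,Z)$ for
$U\in\Omega_n$. For general $V,W$, Lemma \ref{lem:DK}(1) gives
$[V]-[W]=[U]-[Z_{2n}]$, where $U=g(V\oplus W')g^*\in\Omega_{2n}$ and $(U,Z)$ is
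similar to $(V,W)$. So $\fC([V]-[W])=\kappa(V,W)$, which is the stated formula.
Since $\kappa$ is additive, $\fC$ is a group isomorphism.

Now let $(V,W)$ be any reduction of $(\Cd_e(T),e)$ to matrices over $J_X$. Hilbert
$J_X$-modules are also Hilbert $A$-modules, so by Lemma \ref{lem:kappa} each step
of the reduction preserves $\kappa$. The support of $(V,W)$ is the same on
$(J_X\oplus J_X^\circ)^n$ as on $P^n$, by \eqref{eq:range}, because $V-W$ maps the
second module into the first. With Lemma \ref{lem:cayley} we obtain
\[
 \fC\big(\iota_*([V]-[W])\big)=\kappa(V,W)=\kappa(\Cd_e(T),e)=[(e,X,T)].
\]
Thus $\iota_*([V]-[W])=\fC^{-1}[(e,X,T)]$, whatever choices were made. Hence $\fA$
is well-defined and equals $\fC^{-1}$.
\end{proof}

\begin{rmk}
The ideal $J_X$ is not needed to compute $\fA$. By Proposition
\ref{prop:bijection}, the class $\fA([(e,X,T)])\in DK(A)\cong\pi_0(\Omega(A))$ is
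the component of $Z+2w_*\big((T-e)^{-1}\big)$ for any embedding $w$.
\hfill$\diamond$
\end{rmk}

\begin{example}[Trivially graded algebras]
If $A$ is trivially graded, the elements of $\Omega_n$ are the matrices
$U=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$ with
$u\in1+M_n(A)$ unitary. The support is $Y=\ol{(u-1)A^n}\otimes\C^2$, and
\[
 \Ci_Z(U)=(u+1)(u-1)^{-1}\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Without real structures, Theorem \ref{thm:main} is then the isomorphism
$K_1(A)\cong KK^1(\C,A)$ of \cite[Theorem 3.5]{BKR}.

For $A=C(S^1)$ and $u(z)=z$ we get $Y=C_0(S^1\setminus\{1\})\otimes\C^2$. This
submodule is not complemented, so the inclusion used in Proposition
\ref{prop:bijection} has no adjoint. The example also explains our domain for
$\Ci_e(U)$. In \cite{BKR} it is written as $(U-e)X$, but $(u-1)^{-1}$ sends $u-1$
to $1\notin C_0(S^1\setminus\{1\})$. To obtain an operator on $Y$, the domain must
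be read as $(U-e)Y$.
\hfill$\diamond$
\end{example}

\end{document}
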